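\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Hr}{H^1_{rad}(\mathbb{R}^N)}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Normalized solutions under growth conditions only]{Positive and nodal normalized solutions for the Schr\"odinger equation under growth conditions only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[
-\Delta u+\lambda u=g(u),\qquad u\in H^1(\RN),\qquad \|u\|_2^2=a,
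\]
where $g$ is continuous and Sobolev subcritical. For $N=2,3$ we obtain a positive solution for every $a>0$ as soon as $g$ is mass supercritical at zero and at infinity. No monotonicity, Ambrosetti--Rabinowitz condition or power-like behavior is assumed. The same holds for $N=4$ if $g(s)\ge0$ for small $s>0$, and the statement is false for every $N\geq5$. We also treat the mass subcritical, critical and mixed cases, and we construct radial solutions with any prescribed number of nodes. In particular, the Liouville hypothesis in a theorem of Jeanjean, Zhang and Zhong can be removed from its existence statements if and only if $N\le4$.

\medskip
\noindent{\bf Key words:} Schr\"odinger equation, normalized solution, nodal solution, mountain pass.

\noindent{\bf 2020 Mathematics Subject Classification:} 35A15, 35B45, 35J61, 35Q55.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the existence, non-existence and multiplicity of radial solutions to
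\begin{equation}\label{P}
-\Delta u+\lambda u=g(u)\quad\hbox{in }\RN,\qquad \int_{\RN}u^2\,dx=a.
\end{equation}
The mass $a>0$ is given and the frequency $\lambda$ is an unknown. Such solutions are the profiles of standing waves of the nonlinear Schr\"odinger equation, and they are constrained critical points of
\[
J(u)=\frac12\int_{\RN}|\nabla u|^2dx-\int_{\RN}G(u)\,dx,\qquad G(s)=\int_0^sg(t)\,dt.
\]
We call $(\lambda,u)\in(0,+\infty)\times\Hr$ a \emph{$k$-nodal solution} if $u$, as a function of $r=|x|$, changes sign exactly $k$ times. Up to sign, the $0$-nodal solutions are the positive radial ones. When $N=1$ we always take $k=0$.

For a pure power the problem is solved by scaling, and the exponent $p:=2+\frac4N$ plays a special role. Let $\cM_k$ be the set of masses of the $k$-nodal solutions of $-\Delta Q+Q=|Q|^{4/N}Q$, and let $m_k=\min\cM_k>0$. If $g(s)=\mu|s|^{4/N}s$, a $k$-nodal solution of \eqref{P} exists exactly when $\mu^{N/2}a\in\cM_k$. One has $\cM_k=\{m_k\}$ for $k=0$ by Kwong \cite{Kw}, and for all $k$ when $N\ge3$ by Tang \cite{Ta}.

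For a general $g$, minimization gives positive solutions in the mass subcritical case under assumptions at zero and at infinity only; see Shibata \cite{Sh} and, for critical growth, Schino \cite{Sc}. In the mass supercritical case, the boundedness of Palais--Smale sequences has required more. Jeanjean \cite{Je} assumed a global Ambrosetti--Rabinowitz condition. Jeanjean and Lu \cite{JL} replaced its lower half by the monotonicity of $(g(s)s-2G(s))/|s|^p$; see \cite{BM,CT} for other structural conditions.

Jeanjean, Zhang and Zhong \cite{JZZ} treated all regimes at once by continuation. With $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=+\infty$ otherwise, their hypotheses are:
\begin{itemize}
\item[(G1)] $g$ is $C^1$ on $[0,+\infty)$ and positive on $(0,+\infty)$;
\item[(G2)] $g'(s)\sim\mu_1(\alpha-1)s^{\alpha-2}$ at $0^+$ and $g'(s)\sim\mu_2(\beta-1)s^{\beta-2}$ at $+\infty$, where $\mu_1,\mu_2>0$ and $\alpha,\beta\in(2,2^*)$;
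\item[(G3)] no positive radial decreasing function solves $-\Delta u=g(u)$ in $\RN$.
\end{itemize}
The closest recent work is by Cingolani, Gallo and Tanaka \cite{CGT}, who allow $g$ to be continuous and to change sign. For $N=2,3$, their Theorem 1.2 gives a positive solution for every mass if $g(s)\sim s^{\alpha-1}$ at $0^+$ and $g(s)\sim s^{\beta-1}$ at $+\infty$, where $\alpha,\beta\in(p,2^*)$, and $\alpha\le4$ if $N=3$. They also treat cubic--quintic type nonlinearities and give variants, including some for $N\ge4$. Their method rests on a compactness condition of Palais--Smale type, which has to be checked from the behavior of $g$ at both ends.

Multiple radial solutions of \eqref{P} are constructed in \cite{BV,HT,JL}, without information on their nodes. Nodal normalized solutions for powers on bounded domains are studied in \cite{DDGS,So}.

Our purpose is to dispense with both the structural conditions and the power-like behavior, and to prescribe the number of nodes. We use the following assumptions.
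\begin{itemize}
\item[(H1)] $g\in C(\R)$ is odd and $g(s)=o(s)$ as $s\to0$. As $s\to+\infty$, $g(s)=o(s^{2^*-1})$ if $N\ge3$, and $g(s)=o(e^{\gamma s^2})$ for all $\gamma>0$ if $N=2$.
\item[(H2)] The limits $\displaystyle \ell_0=\lim_{s\to0^+}\frac{g(s)}{s^{1+4/N}}$ and $\displaystyle \ell_\infty=\lim_{s\to+\infty}\frac{g(s)}{s^{1+4/N}}$ exist in $[0,+\infty]$.
\item[(H3)] $\displaystyle\liminf_{s\to+\infty}sg(s)/G(s)>2$.
\item[(Z$_{k,a}$)] The equation $-\Delta u=g(u)$ has no solution $u\in\Hr\setminus\{0\}$ with $\|u\|_2^2\le a$ and at most $k$ sign changes.
\end{itemize}

\begin{remark}\label{r:Z}
Under (H1)--(H2), condition (Z$_{k,a}$) is automatic for all $k$ and $a$ if $N\le3$, or if $N=4$ and $g(s)\ge0$ for small $s>0$; see Lemma \ref{l:Liou}. For any $N\geq 3$ it follows from the Pohozaev identity if $sg(s)<2^*G(s)$ for $s\neq0$. Conditions (G1)--(G2) imply (H1)--(H3) for the odd extension of $g$, and then (G3) implies (Z$_{0,a}$) for all $a$.
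\end{remark}

Given $k$, we define two thresholds in $[0,+\infty]$:
\[
a_0=\ell_0^{-N/2}m_k,\qquad a_\infty=\ell_\infty^{-N/2}m_k .
\]
The main result reads as follows.

\begin{theorem}\label{t:main}
Let $N\ge1$, $k\geq0$ and assume (H1)--(H2). If $k\ge1$ and $\ell_\infty=+\infty$, assume also (H3).
\begin{itemize}
\item[(i)] {\bf(at most mass critical case)} If $a_0<a<a_\infty$, then \eqref{P} has a $k$-nodal solution with $J(u)<0$.
\item[(ii)] {\bf(at least mass critical case)} If $a_\infty<a<a_0$ and (Z$_{k,a}$) holds, then \eqref{P} has a $k$-nodal solution with $J(u)\ge0$. In the case $N=2$, $k\ge1$, $\ell_\infty<+\infty$, we require here that $\ell_\infty a\notin\cM_k$.
\item[(iii)] {\bf(first mixed case)} If $\ell_0=\ell_\infty=+\infty$, there is $a_*>0$, independent of $k$, such that for $0<a<a_*$ problem \eqref{P} has a $k$-nodal solution with $J(u)<0$ and, under (Z$_{k,a}$), a second one with $J(u)>0$.
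\item[(iv)] {\bf(second mixed case)} If $\ell_0=\ell_\infty=0$ and $\sup G>0$, there is $a^*>0$ such that for $a>a^*$ problem \eqref{P} has a $k$-nodal solution with $J(u)<0$ and, under (Z$_{k,a}$), a second one with $J(u)\ge0$.
\item[(v)] {\bf(non-existence)} If $\ell_0,\ell_\infty<+\infty$ and $a$ is small, \eqref{P} has no solution in $\R\times H^1(\RN)$.
\end{itemize}
\end{theorem}

The mass subcritical case is (i) with $(a_0,a_\infty)=(0,+\infty)$, and the mass supercritical case is (ii) with $(a_\infty,a_0)=(0,+\infty)$. By Remark \ref{r:Z}, the case $k=0$ contains all the existence and multiplicity statements of \cite[Theorem 1.2]{JZZ}, and it shows that they do not need (G3) when $N\le4$.

For $k=0$, the solutions of negative energy are of the known minimizing type \cite{Sh,Sc,BDS}, and (v) is elementary. What is new is the existence of the other positive solutions under such weak assumptions, and the case $k\ge1$. We do not know whether (H3) is needed for $k\ge1$. We do not treat the borderline case $a=a_0=a_\infty$, for which see \cite{CGIT}.

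For positive solutions in the supercritical range, (H2) can be replaced by conditions on the primitive. This gives a result in the spirit of Berestycki and Lions \cite{BL}.

\begin{theorem}\label{t:BL}
Let $N\ge2$ and $a>0$. Assume (H1), (Z$_{0,a}$) and
\[
\limsup_{s\to0^+}\frac{pG(s)}{s^p}<\Big(\frac{m_0}{a}\Big)^{2/N},\qquad \lim_{s\to+\infty}\frac{G(s)}{s^p}=+\infty .
\]
Then \eqref{P} has a positive radial solution with $\lambda>0$ and $J(u)>0$.

In particular, suppose that (H1) holds, that $g(s)=o(s^{1+4/N})$ at $0^+$ and that $G(s)/s^p\to+\infty$ at $+\infty$. If $N=2,3$, or if $N=4$ and $g(s)\ge0$ for small $s>0$, then \eqref{P} has a positive solution for every $a>0$.
\end{theorem}

Thus the monotonicity condition of \cite{JL} and the asymptotic powers of \cite[Theorem 1.2]{CGT} are not needed for the existence of a positive solution. An admissible example for $N=3$ is $g(s)=s^3(1+2\sin s)$, $s\geq 0$. We do not claim that the solution has least energy. The restriction on the dimension is sharp, even under (G1)--(G2).

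\begin{theorem}\label{t:gap}
Let $N\ge5$, $\alpha,\beta\in[p,2^*)$ and
\[
g_\eps(s)=\frac{\eps s^{\alpha-1}+s^5}{1+s^{6-\beta}},\qquad s\ge0 ,
\]
so that (G1)--(G2) hold with $\mu_1=\eps$, $\mu_2=1$. There is $A>0$ such that, for all small $\eps>0$ and $A<a\le1/\eps$, problem \eqref{P} with $g=g_\eps$ has no positive radial solution for any $\lambda\in\R$. All these masses satisfy $a_\infty<a<a_0$ with $k=0$.
\end{theorem}

Theorem \ref{t:main} has no counterpart to the non-existence statements for large masses in \cite[Theorem 1.2]{JZZ}. The reason is that they can fail under (G1)--(G3); see Remark \ref{r:large}.

The paper is organized as follows. Section \ref{s:prel} contains classical facts and a Liouville lemma. In Section \ref{s:comp} we prove compactness results for solutions with a bounded number of nodes. In Section \ref{s:asym} we truncate $g$ and study the solutions of the truncated problems whose amplitude tends to $0$ or to $+\infty$. The thresholds $a_0$ and $a_\infty$ appear there.

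In Section \ref{s:nodal} we solve the truncated problems. We follow Bieganowski and Mederski \cite{BM} in working on the $L^2$-ball. On it we use a concave--convex iteration \cite{YR}, which increases neither the energy nor the number of sign changes. The combination of such a monotonicity with Borsuk's theorem goes back to Buslaev and Tikhomirov \cite{BT}; for a related use of the heat flow, see \cite{CMT}.

Section \ref{s:pos} contains the argument that removes (H3) for $k=0$. We show that a path component of a sublevel set of the energy is bounded whenever the energy is bounded from below on it. This gives a bounded Palais--Smale sequence for every mass, and Theorem \ref{t:BL} follows. Theorems \ref{t:main} and \ref{t:gap} are proved in Section \ref{s:appl}.

We write $K(u)=\|\nabla u\|_2^2$, $M(u)=\|u\|_2^2$ and $D_a=\{u\in\Hr:M(u)\le a\}$. The norm of $H^1(\RN)$ is $\|\cdot\|$. For a radial $u$, $Z(u)$ is the supremum of the integers $j\geq 0$ for which there are radii $0<r_0<\dots<r_j$ with $u(r_{i-1})u(r_i)<0$ for $1\le i\le j$. The letter $C$ denotes positive constants which may vary. We pass to subsequences without relabeling.

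\section{Preliminaries and a Liouville type result}\label{s:prel}

By a \emph{nonlinearity} we mean an odd function $f\in C(\R)$ with $f(s)=o(s)$ at $0$. We set $\hat f(s)=f(s)/s$, $\hat f(0)=0$, $F(s)=\int_0^sf$ and $J_f(u)=\frac12K(u)-\int F(u)$. A bounded solution $u\in H^1(\RN)$ of $-\Delta u+\lambda u=f(u)$ satisfies the Nehari and Pohozaev identities \cite{BL}, which we write as
\begin{equation}\label{NP}
K(u)+\lambda M(u)=\int f(u)u,\qquad K(u)=NJ_f(u)+\frac N2\lambda M(u).
\end{equation}
In particular $\lambda>0$ if $u\ne0$ and $J_f(u)\le0$. Eliminating $\lambda$ gives
\begin{equation}\label{NP2}
J_f(u)=\frac N4\int\big(f(u)u-pF(u)\big).
\end{equation}

If $u\neq0$ is radial, then it is $C^2$ and tends to $0$ at infinity. By Gronwall's inequality $u$ and $u'$ have no common zero, so $u(0)\ne0$ and all zeros are simple. This also applies to solutions in a ball, up to the boundary. In $\RN$ we have moreover
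\begin{equation}\label{loc}
\cE(r):=\frac12u'(r)^2+F(u(r))-\frac\lambda2u(r)^2=(N-1)\int_r^\infty\frac{u'(t)^2}{t}\,dt .
\end{equation}
It follows that positive radial solutions are non-increasing when $N\ge2$. Indeed, suppose $u'(r_1)>0$. Let $r_0$ be the last critical point before $r_1$, and take $r_2>r_1$ with $u(r_2)=u(r_0)$. Then $\cE(r_2)\ge\cE(r_0)$, contrary to \eqref{loc}.

We use some standard consequences of (H1). They follow from the Sobolev and Trudinger--Moser inequalities and the radial lemma of Strauss; see \cite{BL,Ca,St}. The functional $J$ is $C^1$, and $H^1$ solutions are bounded. If $N\ge2$ and $u_n\rightharpoonup u$ in $\Hr$, then
\begin{equation}\label{weak}
\int G(u_n)\to\int G(u),\qquad\int g(u_n)(u_n-u)\to0 .
\end{equation}

Put $g^*(s)=\max_{|t|\le|s|}|\hat g(t)|$. The function $g^*(s)s$ satisfies (H1) as well, so $\int g^*(u)u^2$ is bounded on bounded subsets of $H^1(\RN)$. For each $\eps>0$ we have $g^*(s)s^2\le\eps|s|^{2^*}+C_\eps s^2$ if $N\ge3$, and $g^*(s)s^2\le\eps(e^{s^2}-1)+C_\eps s^2$ if $N=2$. Together with the embedding $H^1(\R)\subset L^\infty(\R)$ for $N=1$, this gives $a_*>0$ such that
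\begin{equation}\label{small}
\int g^*(u)u^2\le\frac12\qquad\hbox{whenever }K(u)\le1,\ M(u)\le a_* .
\end{equation}

Next we recall two known results on the critical power.

\begin{proposition}\label{p:BW}
Let $\lambda,\mu>0$ and $I(w)=\frac12K(w)+\frac\lambda2M(w)-\frac\mu p\|w\|_p^p$.
\begin{itemize}
\item[(i)] Divide $\RN$ by $k$ concentric spheres into regions $\Omega_0,\dots,\Omega_k$, and take radial functions $w_i\in H_0^1(\Omega_i)\setminus\{0\}$. The minimum of $\sum_{i}\max_{t\ge0}I(tw_i)$ over all such choices is attained by the nodal parts of a $k$-nodal solution of $-\Delta w+\lambda w=\mu|w|^{4/N}w$. It equals $\frac\lambda2\mu^{-N/2}m_k$.
\item[(ii)] For all $w\in H^1(\RN)$, $\frac1p\|w\|_p^p\le\frac12(M(w)/m_0)^{2/N}K(w)$.
\end{itemize}
\end{proposition}

The attainment in (i) is due to Bartsch and Willem \cite{BW}, and it is classical for $k=0$. The value of the minimum, and the existence of $m_k$, follow by scaling: every $k$-nodal solution is a competitor, and $I=\frac\lambda2M$ on solutions by \eqref{NP2}. Part (ii) is Weinstein's inequality \cite{We}.

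\begin{lemma}\label{l:Liou}
Assume (H1) and $g(s)\ge-C_0s^{1+4/N}$ for small $s>0$, where $C_0\geq0$. If $N\le3$, or if $N=4$ and $C_0=0$, then (Z$_{k,a}$) holds for all $k$ and $a$.
\end{lemma}

\begin{proof}
Let $u\in\Hr\setminus\{0\}$ solve $-\Delta u=g(u)$ with $Z(u)<\infty$. Up to sign, $u>0$ and $\Delta u\le C_0u^{1+4/N}$ for $r\ge r_0$, with $r_0$ large. Put $w=\delta r^{-N/2}$. For small $\delta>0$ we have $w(r_0)\le u(r_0)$ and
\[
\Delta w=\frac{N(4-N)}{4r^2}\,w\ge C_0w^{1+4/N}.
\]
Hence $w-u$ is subharmonic where it is positive, and it vanishes at infinity. The maximum principle gives $u\ge w$ for $r\ge r_0$, which contradicts $u\in L^2(\RN)$.
\end{proof}

\section{Compactness and a priori bounds}\label{s:comp}

From now on $a$ and $k$ are fixed, and $B_\infty=\RN$.

\begin{definition}
Let $f$ be a nonlinearity and $R\in(0,+\infty]$. A pair $(\lambda,u)$ is \emph{admissible for $f$ in $B_R$} if $\lambda\ge0$, if $u\in H_0^1(B_R)\setminus\{0\}$ is a bounded radial solution of $-\Delta u+\lambda u=f(u)$, and if
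\[
M(u)\le a,\quad Z(u)\le k,\qquad\hbox{with equality in both when }\lambda>0 .
\]
For $N=1$ we also require $|u|$ to be non-increasing in $r$. When $R=+\infty$ we omit the domain.
\end{definition}

So an admissible pair for $g$ is a $k$-nodal solution of \eqref{P} if $J(u)\le0$ or if (Z$_{k,a}$) holds.

\begin{lemma}\label{l:closed}
Let $(\lambda_n,u_n)$ be admissible for $f_n$ in $B_{R_n}$, where $R_n\in(0,+\infty]$ and $R_n\to+\infty$. Assume that $0<L_0\le\|u_n\|_\infty\le L$, and that $\hat f_n\to\hat f$ uniformly on $[-L,L]$ for a nonlinearity $f$. Then, along a subsequence, $\lambda_n\to\lambda$ and $u_n\to u$ uniformly, where $(\lambda,u)$ is admissible for $f$. Moreover $K(u_n)\to K(u)$ and $J_{f_n}(u_n)\to J_f(u)$.
\end{lemma}

\begin{proof}
Extend $u_n$ by zero. Since $K(u_n)+\lambda_nM(u_n)=\int f_n(u_n)u_n\le CM(u_n)$, both $\lambda_n$ and $\|u_n\|$ are bounded. The radial lemma, or monotonicity if $N=1$, gives $|u_n(r)|\le Cr^{-1/2}$ for $r\ge1$. Hence we may assume that $\lambda_n\to\lambda$ and that $u_n\to u$ weakly in $H^1$, in $C^1_{loc}$ and uniformly. The limit is a nontrivial solution with $M(u)\le a$ and $Z(u)\le k$.

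The functions $\hat f_n(u_n)$ converge uniformly to $\hat f(u)$, which vanishes at infinity. Since the masses are bounded, $\int f_n(u_n)u_n\to\int f(u)u$, and likewise $\int F_n(u_n)\to\int F(u)$. Thus $K(u_n)+\lambda_nM(u_n)\to K(u)+\lambda M(u)$. By lower semicontinuity the two terms converge separately, and so does the energy.

Suppose that $\lambda>0$. Then $M(u)=a$. Choose $r_0$ such that $\hat f_n(u_n)<\lambda_n$ for $r\ge r_0$ and large $n$. If $u_n(r_1)=0$ with $r_0\le r_1<R_n$, testing the equation with $u_n$ on $\{|x|>r_1\}$ shows that $u_n$ vanishes there, which is impossible. So the $k$ zeros of $u_n$ lie in $(0,r_0)$. Their limits are positive and distinct, because $u$ and $u'$ have no common zero. Hence $Z(u)=k$.
\end{proof}

\begin{lemma}\label{l:sup}
Assume (H1). Let $(\lambda_n,u_n)$ be admissible for $f_n$, where $|\hat f_n|\le g^*$. If $K(u_n)$ is bounded, so is $\|u_n\|_\infty$.
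\end{lemma}

\begin{proof}
The case $N=1$ is clear. In general, $\lambda_na\le\int g^*(u_n)u_n^2\le C$. For $N=2$, the Trudinger--Moser inequality bounds $f_n(u_n)$ in $L^2$, and hence $u_n$ in $H^2\subset L^\infty$.

For $N\ge3$, suppose that $\xi_n=\|u_n\|_\infty=|u_n(x_n)|\to+\infty$, and put $w_n(x)=\xi_n^{-1}u_n(x_n+\xi_n^{-2/(N-2)}x)$. Then $|w_n|\le1=|w_n(0)|$ and $|\Delta w_n|\le\xi_n^{-4/(N-2)}(g^*(\xi_n)+\lambda_n)\to0$. So $w_n\to\pm1$ locally uniformly. This is impossible, since $\|w_n\|_{2^*}=\|u_n\|_{2^*}$ is bounded.
\end{proof}

The next estimate requires no upper bound on the nonlinearity.

\begin{lemma}\label{l:decay}
Let $N\ge2$, $\theta\in(2,3]$ and $\eps=(\theta-2)/16$. Let $f$ be a nonlinearity such that, for all $s$,
\begin{equation}\label{AR}
f(s)s\ge-\eps s^2,\qquad 2F(s)\le f(s)s+s^2,\qquad f(s)s\ge\theta\min\Big\{F(s),\frac{s^2}2\Big\}-\eps s^2 .
\end{equation}
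Let $v\in\Hr$ be a bounded solution of $-\Delta v+v=f(v)$ with $Z(v)\le k$ and $|v|\le L$ for $r\ge1$. Then $|v(r)|\le CLe^{-cr}$ for $r\ge1$, where $C,c>0$ depend only on $N,k,\theta$.
\end{lemma}

\begin{proof}
Assume $v\ne0$. Away from the zeros of $v$, put $y=-v'/v$ and $V=\hat f(v)$. Then
\[
y'=y^2-\frac{N-1}{r}\,y-1+V .
\]
By \eqref{loc}, $F(v)\ge\frac12(1-y^2)v^2$. So \eqref{AR} gives $V\ge\frac\theta2(1-y^2)-\eps$. For $r\ge r_0:=(N-1)/(2\eps)$ we deduce
\begin{equation}\label{ric}
y'\ge4\eps\quad\hbox{where }|y|\le\tfrac12,\qquad\quad y'\ge W-\tfrac32,\quad\hbox{with } W:=\tfrac12y^2+V .
\end{equation}

Let $\rho\ge2r_0$ be large in terms of $N,k,\theta$. The interval $[\rho/2,\rho]$ contains an open interval of length $\rho/(2k+2)$ without zeros of $v$. By \eqref{ric}, the part of it where $|y|\le\frac12$ is an interval of length at most $1/(4\eps)$. Hence there is a subinterval of length $\rho/(6k+6)$ on which $y\ge\frac12$ throughout, or $y\le-\frac12$ throughout. On one half of this subinterval, $|v|\le Le^{-c_1\rho}$ with $c_1=1/(24k+24)$. Let $U$ be an interval of length $1$ in that half.

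If $W\ge100$ on $U$, then $y'\ge\frac12W+50-\frac32\ge\frac14y^2+48$ on $U$. This is impossible, because $\int_\R(\frac14y^2+48)^{-1}dy<1$. So $W<100$ at some point of $U$. At this point \eqref{AR} gives
\[
\cE\le\tfrac12(y^2+V)v^2\le(W+1)v^2\le101L^2e^{-2c_1\rho}.
\]
By \eqref{loc} we obtain $\int_\rho^\infty v'^2t^{-1}dt\le101L^2e^{-2c_1\rho}$, and so $\int_\rho^{\rho+1}|v'|\le CL\sqrt\rho\,e^{-c_1\rho}$. Summing over $\rho=r,r+1,\dots$ proves the lemma.
\end{proof}

\section{Asymptotic behaviors of solutions to the truncated problems}\label{s:asym}

In this section we assume (H1)--(H2). Fix numbers $1\le t_n\to+\infty$. If $\ell_\infty=+\infty$, then $\hat g(s)\to+\infty$ at infinity, and we choose them so that $\hat g(t_n)=g^*(t_n)$. Define nonlinearities $g_n$, with primitives $G_n$, by
\begin{equation}\label{gn}
\hat g_n(s)=\min\{1,|s|\}^{1/n}\,\hat g\big(\min\{|s|,t_n\}\big).
\end{equation}
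Then $|\hat g_n|\le g^*$, and $\hat g_n\to\hat g$ locally uniformly. Let $(\lambda_n,u_n)$ be admissible for $g_n$, for $n$ in an infinite set, and put
\[
\xi_n=\|u_n\|_\infty,\qquad e_n=J_{g_n}(u_n).
\]
For $\tau_n>0$ we use the mass preserving scaling
\begin{equation}\label{scale}
v_n(x)=\tau_n^{-1}u_n(\tau_n^{-2/N}x),\qquad\hat f_n(s)=\tau_n^{-4/N}\hat g_n(\tau_ns).
\end{equation}
The pair $(\tau_n^{-4/N}\lambda_n,v_n)$ is admissible for $f_n$, and $J_{f_n}(v_n)=\tau_n^{-4/N}e_n$.

\subsection{The case of small amplitudes}

\begin{lemma}\label{l:zero}
If $a<a_0$, then $\liminf\xi_n>0$.
\end{lemma}

\begin{proof}
Here $\ell_0<+\infty$. Suppose that $\xi_n\to0$, and take $\tau_n=\xi_n$ in \eqref{scale}. Along a subsequence $\ell_0\xi_n^{1/n}\to\mu\in[0,\ell_0]$, and then $\hat f_n(s)\to\mu|s|^{4/N}$ uniformly on $[-1,1]$. Lemma \ref{l:closed} gives an admissible pair $(\lambda,v)$ for $\mu|s|^{4/N}s$. Its energy is zero by \eqref{NP2}, so $\lambda>0$ and $\mu>0$ by \eqref{NP}. Thus $v$ is $k$-nodal and $a=M(v)\ge\mu^{-N/2}m_k\ge a_0$, a contradiction.
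\end{proof}

\subsection{The case of large amplitudes}

\begin{lemma}\label{l:crit}
Let $\ell_\infty<+\infty$ and $\xi_n\to+\infty$. If $\sup e_n<+\infty$, then $a\ge a_\infty$. If $(e_n)$ is bounded, then $\ell_\infty^{N/2}a\in\cM_k$.
\end{lemma}

\begin{proof}
Take $\tau_n=\xi_n$, and assume that $\min\{1,t_n/\xi_n\}\to L\in[0,1]$. For every $\eps>0$ we have $|\hat g_n(t)-\ell_\infty\min\{|t|,t_n\}^{4/N}|\le\eps|t|^{4/N}+C_\eps$. Hence
\[
\hat f_n(s)\to\hat f(s):=\ell_\infty\min\{|s|,L\}^{4/N}\qquad\hbox{uniformly on }[-1,1].
\]
Lemma \ref{l:closed} gives an admissible pair $(\lambda,v)$ for $f$ with $\|v\|_\infty=1$ and $J_f(v)\le0$. By \eqref{NP}, $\lambda>0$ and $\ell_\infty L>0$. So $v$ has mass $a$ and $k+1$ nodal parts $v_0,\dots,v_k$.

Let $I_f=J_f+\frac\lambda2M$. We have $\frac{d}{dt}I_f(tv_i)=t\int(\hat f(v_i)-\hat f(tv_i))v_i^2$, and $\hat f$ is non-decreasing in $|s|$. Hence $I_f(tv_i)$ is maximal at $t=1$. Also $I_f\ge I$, where $I$ is the functional of Proposition \ref{p:BW} with $\mu=\ell_\infty$. Therefore
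\[
\frac\lambda2a\ge I_f(v)=\sum_i\max_{t\ge0}I_f(tv_i)\ge\sum_i\max_{t\ge0}I(tv_i)\ge\frac\lambda2a_\infty .
\]

If $(e_n)$ is bounded, then $J_f(v)=0$. The function $f(s)s-pF(s)$ vanishes for $|s|\le L$ and is negative for $|s|>L$. So \eqref{NP2} forces $|v|\le L$. Thus $v$ solves $-\Delta v+\lambda v=\ell_\infty|v|^{4/N}v$, which gives the second assertion.
\end{proof}

\begin{lemma}\label{l:super}
Let $\ell_\infty=+\infty$, and assume that $N=1$ or that (H3) holds. If $(e_n)$ is bounded, so is $(\xi_n)$.
\end{lemma}

\begin{proof}
By \eqref{NP} and Lemma \ref{l:sup}, it suffices to bound $\lambda_n$. Suppose that $\lambda_n\to+\infty$, and take $\tau_n=\lambda_n^{N/4}$. Then
\[
-\Delta v_n+v_n=f_n(v_n),\qquad M(v_n)=a,\qquad K(v_n)\to\frac{Na}2,
\]
where we used \eqref{NP}. By the choice of $t_n$, $|\hat f_n|\le\kappa_n:=\hat g(t_n)/\lambda_n$. The Nehari identity then gives $\liminf\kappa_n\ge1+\frac N2$. Also $\hat g_n\ge-C$, so $G_n(s)\ge -Cs^2$ and $\hat f_n\ge-o(1)$. We may assume that $v_n\to v$ weakly in $H^1$ and locally uniformly in $r>0$.

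\emph{Step 1: $v\neq0$.} If $N=1$, then \eqref{loc} gives $v_n'^2=v_n^2-2F_n(v_n)\le2v_n^2$. Since $|v_n|$ is non-increasing, $K(v_n)\le\sqrt2\,v_n(0)^2$. Hence $v(0)\ne0$.

Let $N\ge2$. By (H3) there is $\theta\in(2,3]$ such that $sg(s)\ge\theta G(s)$ for large $s$. Since $|\hat g_n-\hat g|\le C$ on $[-t_n,t_n]$, we get
\[
g_n(s)s\ge\theta G_n(s)-Cs^2,\qquad 2G_n(s)\le g_n(s)s+Cs^2\qquad\hbox{for }|s|\le t_n .
\]
The second inequality extends to $|s|\ge t_n$, where $2G_n(s)-g_n(s)s$ is constant. Under the scaling, the terms $Cs^2$ become $Cs^2/\lambda_n$. For $\tau_n|s|\ge t_n$ and large $n$ we have $f_n(s)s=\kappa_ns^2\ge\frac\theta2s^2$. So $f_n$ satisfies \eqref{AR} for large $n$. By the radial lemma and Lemma \ref{l:decay}, $v_n$ decays exponentially, uniformly in $n$. Hence $M(v)=a$.

\emph{Step 2: the contradiction.} Since $\ell_\infty=+\infty$, for each $\eta>0$ we have
\begin{equation}\label{big}
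\inf_{|s|\ge\eta}\lambda_n^{-1}\hat g(\tau_ns)\to+\infty .
\end{equation}
By Step 1, there are an annulus and $\eta>0$ such that $|v_n|\ge\eta$ on it for large $n$. If $\kappa_n\to+\infty$, then $\hat f_n(v_n)-1\to+\infty$ uniformly on this annulus. This is impossible, since its infimum cannot exceed the first Dirichlet eigenvalue of the annulus.

So we may assume that $\kappa_n\to\kappa<+\infty$. By \eqref{big} and the choice of $t_n$, for each $\eta>0$ we have $\tau_n\eta>t_n$ when $n$ is large. Then $|f_n(s)-\kappa_ns|\le2\kappa_n\eta$ for all $s$. It follows that $-\Delta v=(\kappa-1)v$ in $\RN$. Since $v\in L^2$, we get $v=0$, contrary to Step 1.
\end{proof}

\section{Existence of nodal solutions for nonlinearities of linear growth}\label{s:nodal}

Let $\mathbb S^k=\{x\in\R^{k+1}:\max_i|x_i|=1\}$. A \emph{$k$-sphere} is an odd continuous map $\sigma:\mathbb S^k\to D_a$ whose values are uniformly bounded, are supported in a fixed ball, and satisfy $Z\le k$. We extend it to the cube $[-1,1]^{k+1}$ by $\tilde\sigma(tx)=t\sigma(x)$, $0\le t\le1$. For $\rho,\delta>0$ we consider the condition
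\begin{equation}\label{barrier}
J_f(u)\ge\delta\qquad\hbox{for all }u\in D_a\hbox{ with }K(u)=\rho .
\end{equation}

\begin{proposition}\label{p:nodal}
Let $f$ be a nonlinearity with $\hat f$ constant for large $|s|$. Let $\sigma$ be a $k$-sphere with $J_f\circ\sigma<0$.
\begin{itemize}
\item[(i)] There is an admissible pair for $f$ with $J_f(u)\le\max J_f\circ\sigma$. If \eqref{barrier} holds and $K\circ\sigma<\rho$, it can be chosen with $K(u)\le\rho$.
\item[(ii)] If \eqref{barrier} holds and $K\circ\sigma>\rho$, there is an admissible pair for $f$ with $\delta\le J_f(u)\le\max J_f\circ\tilde\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
In Steps 1--4 we assume that $f$ is Lipschitz, and we find the pairs in any bounded ball $B_R$ containing the supports of the values of $\sigma$.

\emph{Step 1: a descent map.} Fix $\kappa>\mathrm{Lip}(f)$. Put $\psi(s)=f(s)+\kappa s$, $\|u\|_\kappa^2=K(u)+\kappa M(u)$ and $D=D_a\cap H_0^1(B_R)$. Then $J_f=\frac12\|\cdot\|_\kappa^2-\Psi$, where $\Psi(u)=\int(F(u)+\frac\kappa2u^2)$ is convex. For $u\in D$, let $Tu$ be the minimizer on $D$ of
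\[
Q_u(v)=\frac12\|v\|_\kappa^2-\Psi(u)-\int\psi(u)(v-u).
\]
Equivalently, $Tu$ is the $\|\cdot\|_\kappa$-projection of $(-\Delta+\kappa)^{-1}\psi(u)$ onto the closed convex set $D$. So $T:D\to D$ is odd and continuous, and $T(D)$ is relatively compact. We have $J_f\le Q_u$, with equality at $u$. By the convexity of $Q_u$,
\begin{equation}\label{descent}
J_f(Tu)\le J_f(u)-\frac12\|Tu-u\|_\kappa^2,\qquad J_f\le J_f(u)\ \hbox{ on the segment }[u,Tu].
\end{equation}
Hence every orbit has limit points, and they are fixed points of $T$.

The function $v=Tu$ solves
\begin{equation}\label{EL}
-\Delta v+\nu v=\psi(u)\ \hbox{ in }B_R,\qquad\nu\ge\kappa,\qquad(\nu-\kappa)(a-M(v))=0 .
\end{equation}
If $u\ne0$, then $v\ne0$, and testing \eqref{EL} with $v$ shows that $\nu$ depends continuously on $u$. By the $W^{2,q}$ estimates and a finite bootstrap, some iterate $T^{j_0}$ is continuous from $D\setminus\{0\}$ into $C^1(\overline{B_R})$.

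\emph{Step 2: sign changes.} Let $v=Tu$ and let $U$ be a radial nodal region of $v$. Testing \eqref{EL} with $v$ on $U$ gives $\int_U\psi(u)v>0$. Since $\psi(s)$ has the sign of $s$, the function $u$ has the sign of $v$ somewhere in $U$. Therefore $Z(Tu)\le Z(u)$.

A fixed point $w\neq0$ solves $-\Delta w+\lambda w=f(w)$, with $\lambda=\nu-\kappa\ge0$ and $\lambda(a-M(w))=0$. It satisfies $w(0)\ne0$, and its zeros, including $r=R$, are simple. So $Z$ is constant on a $C^1$-neighborhood of $w$ in $D$.

If $Z(w)=k$, then $(\lambda,w)$ is admissible in $B_R$. For $N=1$, note that a critical point in $(0,R)$ would make $w$ periodic and nowhere zero, so $|w|$ is decreasing.

\emph{Step 3: Borsuk's theorem.} Let $\Omega\subset(-1,1)^{k+1}$ be a symmetric open neighborhood of $0$ such that $\lim_jJ_f(T^j\tilde\sigma(x))\ne0$ for all $x\in\partial\Omega$. For each such $x$, choose a limit point $w_x\ne0$ of the orbit of $\tilde\sigma(x)$. We claim that $Z(w_x)=k$ for some $x\in\partial\Omega$.

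Applying $T^{j_0}$, we see that a subsequence of the orbit converges to $w_x$ in $C^1$. So there is $j_x\ge j_0$ such that $Z(T^{j_x}\tilde\sigma(x'))=Z(w_x)$ for all $x'\in\partial\Omega$ near $x$. In particular $Z(w_x)\le k$, which proves the claim if $k=0$.

Suppose that $k\geq1$ and that $Z(w_x)\le k-1$ for all $x$. By compactness and Step 2, there is a single $j$ with $Z(T^j\tilde\sigma(x))\le k-1$ on $\partial\Omega$. If $u\ne0$ and $Z(u)\le k-1$, there is a nonzero polynomial $P$ of degree at most $k-1$ with $P(r)u(r)\ge0$, and then $\int P(|z|)u(z)\,dz>0$. Hence the odd continuous map
\[
\partial\Omega\to\R^k,\qquad x\mapsto\Big(\int_{B_R}|z|^i\,\big(T^j\tilde\sigma(x)\big)(z)\,dz\Big)_{0\le i\le k-1},
\]
has no zero. This contradicts the Borsuk--Ulam theorem.

\emph{Step 4: the choice of $\Omega$.} Under \eqref{barrier}, the relatively open sets
\[
\mathcal V_\pm=\{u\in D:\ J_f(u)<\delta,\ \pm(K(u)-\rho)>0\}
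\]
cover $D\cap\{J_f<\delta\}$, and \eqref{descent} shows that $T(\mathcal V_\pm)\subset\mathcal V_\pm$. For (i), take $\Omega=(-1,1)^{k+1}$. The bound on $K$ follows from the invariance of $\mathcal V_-$.

For (ii), the sets $\mathcal A_\pm=\bigcup_{j\ge0}T^{-j}(\mathcal V_\pm)$ are relatively open, symmetric and disjoint. We have $0\in\mathcal A_-$ and $\sigma(\mathbb S^k)\subset\mathcal A_+$. Take $\Omega=\tilde\sigma^{-1}(\mathcal A_-)$. If $x\in\partial\Omega$, then $\tilde\sigma(x)$ lies in neither set. So $\delta\le J_f(T^j\tilde\sigma(x))\le\max J_f\circ\tilde\sigma$ for all $j$, and Step 3 applies.

\emph{Step 5: the general case.} Choose Lipschitz nonlinearities $f_j$ with $\|\hat f_j-\hat f\|_\infty\to0$. Then $J_{f_j}\to J_f$ uniformly on $D_a$. For large $j$, Steps 1--4 give admissible pairs $(\lambda_j,u_j)$ for $f_j$ in $B_j$, which satisfy the required bounds up to $o(1)$.

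After extension by zero, $-\Delta|u_j|\le C|u_j|$ in $\RN$. As $M(u_j)\le a$, the local estimate for subsolutions bounds $\|u_j\|_\infty$. If $\|u_j\|_\infty\to0$ along a subsequence, the Nehari identity would give $K(u_j)\to0$ and $J_{f_j}(u_j)\to0$, which the energy bounds exclude. We conclude by Lemma \ref{l:closed}.
\end{proof}

\section{Bounded components of sublevel sets and positive solutions}\label{s:pos}

In this section we assume that
\begin{equation}\label{sup}
N\ge2,\qquad\hbox{(H1) holds},\qquad G(s)/s^p\to+\infty\ \hbox{ as }s\to+\infty .
\end{equation}
Then for every $\mu>0$ there is $C_\mu$ such that
\begin{equation}\label{low}
G(s)\ge\mu s^p-C_\mu s^2\qquad\hbox{for }s\ge0 .
\end{equation}
We work with $J_+(u)=\frac12K(u)-\int G(u^+)$, for which the analogue of \eqref{weak} holds.

\begin{lemma}\label{l:comp}
Let $c>0$ and let $\cO$ be a path component of $\{u\in D_a:J_+(u)<c\}$. If $J_+$ is bounded from below on $\cO$, then $\cO$ is bounded in $H^1(\RN)$.
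\end{lemma}

\begin{proof}
Suppose that $J_+\ge-C_0$ on $\cO$, with $C_0\ge0$, and that $\cO$ is unbounded. Then for every large $R$ it contains a point with $K=R$. Put
\[
\Phi(u)=J_+(u)+A\Big(\frac{K(u)}R-1\Big)^2,\qquad A=16(c+C_0).
\]
We have $\inf_\cO\Phi<c$, and $|K/R-1|<\frac14$ on $\cO\cap\{\Phi<c\}$. Below, constants are independent of $R$, and $R\to+\infty$.

\emph{Step 1: $\Phi$ has a minimizer on $\cO$.} Let $u_n\rightharpoonup u\in D_a$ be a minimizing sequence, and let $w_n$ be any point of the segment $[u,u_n]$. Then $w_n\rightharpoonup u$, and $K(w_n)\le K(u_n)+o(1)$ by convexity and lower semicontinuity. By \eqref{weak},
\[
\limsup J_+(w_n)\le\limsup J_+(u_n)\le\inf_\cO\Phi<c .
\]
So for large $n$ the whole segment lies in $\{J_+<c\}$, and $u\in\cO$. For $R>4A$ the function $t\mapsto t/2+A(t/R-1)^2$ increases on $[0,+\infty)$. Hence $\Phi$ is weakly lower semicontinuous, and $u$ is a minimizer.

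Write $K=K(u)$. Since $\cO$ is open in $D_a$, there is $\lambda\ge0$ with $\lambda(a-M(u))=0$ and
\[
-d\,\Delta u+\lambda u=g(u^+),\qquad d=1+\frac{4A}R\Big(\frac KR-1\Big)=1+O(R^{-1}).
\]
Testing with $u^-$ gives $u\ge0$. By Section \ref{s:prel}, applied with $f=g/d$, the function $u$ is $C^2$, positive and non-increasing. The Pohozaev identity reads
\[
\frac{N-2}2\,dK+\frac N2\lambda M(u)=N\int G(u)=\frac N2K+O(1).
\]
Thus $\frac N2\lambda M(u)=K+O(1)$. It follows that $M(u)=a$ and $0<\lambda\le CR$.

\emph{Step 2: the gradient concentrates on a smaller scale than the mass.} Define
\[
\tau=\frac{N-1}{Na}\int\frac{u^2}{|x|},\qquad X=\Big(\frac1K\int\frac{|\nabla u|^2}{|x|^2}\Big)^{1/2}.
\]
Both are finite, since $N\ge2$, $u\in C^2$ and $u'(0)=0$. We claim that $\tau/X\to0$.

Let $S(r)=\sup_{t\ge r}|u'(t)|$, and let $\cE$ be as in \eqref{loc} for the equation divided by $d$. Both $\cE$ and $u$ are non-increasing, and $G(s)\ge-Cs^2$. Hence
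\[
S(r)^2\le2\cE(r)+CRu(r)^2,\qquad\cE(r)\le\frac{N-1}{r}\,S(r)u(r).
\]
Therefore $|u'(r)|\le C(r^{-1}+\sqrt R)u(r)$. The function $v(x)=R^{-N/4}u(x/\sqrt R)$ thus satisfies
\[
M(v)=a,\qquad\tfrac34<K(v)<\tfrac54,\qquad0\le-v'\le Cv\ \hbox{ for }r\ge1 .
\]

By \eqref{low}, $\mu\|v\|_p^p=\mu R^{-1}\|u\|_p^p\le1+C_\mu a/R$ for every $\mu$. So $\|v\|_p\to0$. Consequently $v\to0$ in $L^2_{loc}$, and $v(1)\to0$ by monotonicity. We have
\[
(N-1)\int_0^1r^{N-2}v^2dr=v(1)^2-2\int_0^1r^{N-1}vv'dr\to0,
\]
and $\int_{|x|>1}v^2/|x|\le\int_{B_L}v^2+a/L$ for every $L>1$. Hence $\int v^2/|x|\to0$, that is, $\tau=o(\sqrt R)$. Moreover,
\[
\int_1^\infty r^{N-1}v'^2dr\le-C\int_1^\infty r^{N-1}vv'dr\le C\Big(v(1)^2+\int_1^\infty r^{N-2}v^2dr\Big)\to0 .
\]
So $X^2\ge R\,K(v)^{-1}\int_{B_1}|\nabla v|^2=R(1-o(1))$, and the claim follows. We take $R$ so large that $\tau\le X/4$.

\emph{Step 3: a deformation which lowers $\Phi$.} For $\omega>0$ put
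\[
\eta(r)=\frac1{r+\omega}-\tau_\omega,\qquad\zeta(r)=\frac{r\eta'(r)}N,
\]
where the constant $\tau_\omega$ is determined by $\int(\eta+\zeta)u^2=0$. By dominated convergence, $\tau_\omega\to\tau$ as $\omega\to0$.

For small $|t|$, the map $\phi_t(r)=r(1+t\eta(r))^{1/N}$ is a bi-Lipschitz bijection of $[0,+\infty)$, and $\phi_t^{N-1}\phi_t'=r^{N-1}(1+t(\eta+\zeta))$. Put $u_t=u\circ\phi_t^{-1}$. A change of variables shows that $M(u_t)=a$, that $\int G(u_t)$ is an affine function of $t$, and that
\[
\mathcal K(t):=K(u_t)=\int\frac{(1+t\eta)^{2-2/N}}{1+t(\eta+\zeta)}\,|\nabla u|^2 .
\]
As $t\to0$, $u_t\to u$ pointwise and $\|u_t\|\to\|u\|$, so $u_t\to u$ in $H^1$. Thus $u_t\in\cO$ for small $|t|$, and the second derivative of $\Phi(u_t)$ at $t=0$ is non-negative:
\begin{equation}\label{second}
\frac d2\,\mathcal K''(0)+\frac{2A}{R^2}\,\mathcal K'(0)^2\ge0 .
\end{equation}
Here
\[
\mathcal K'(0)=\int\Big(\frac{N-2}N\eta-\zeta\Big)|\nabla u|^2,\qquad
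\mathcal K''(0)=2\int\Big(-\frac{N-2}{N^2}\eta^2+\frac2N\eta\zeta+\zeta^2\Big)|\nabla u|^2 .
\]

Let $\omega\to0$, with $R$ fixed. Then $\eta\to r^{-1}-\tau$ and $\zeta\to-(Nr)^{-1}$, with $|\eta|+|\zeta|\le2r^{-1}+\tau_\omega$. So the two derivatives converge to
\begin{align*}
K_1&=\frac1N\int\Big(\frac{N-1}{|x|}-(N-2)\tau\Big)|\nabla u|^2,\\
K_2&=-\frac2{N^2}\int\Big(\frac{N-1}{|x|^2}-\frac{2(N-1)\tau}{|x|}+(N-2)\tau^2\Big)|\nabla u|^2 .
\end{align*}
By the Cauchy--Schwarz inequality, $\int|\nabla u|^2/|x|\le KX$. Since $\tau\le X/4$, we get $|K_1|\le KX$ and $K_2\le-\frac{N-1}{N^2}KX^2$. Now \eqref{second} gives
\[
\frac{d(N-1)}{2N^2}\le\frac{2AK}{R^2}\le\frac{5A}{2R},
\]
which is false for large $R$.
\end{proof}

To first order, the deformation in Step 3 is a radial translation corrected by a dilation. The use of $u'$ as an unstable direction for radial solutions is classical; see for instance \cite{CC}. We made the deformation linear in the volume $r^N$ so that no derivative of $g$ is needed.

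\begin{proposition}\label{p:MP}
Assume \eqref{sup} and (Z$_{0,a}$). Suppose that $J_+\ge\delta>0$ on $D_a\cap\{K=\rho\}$ for some $\rho>0$. Then \eqref{P} has a positive radial solution with $\lambda>0$ and $J(u)\ge\delta$.
\end{proposition}

\begin{proof}
The set $\mathcal N=\{u\in D_a:K(u)>\rho,\ J_+(u)<0\}$ is not empty. Indeed, by \eqref{low} it contains $t^{N/2}w(t\,\cdot)$ for any $w\in D_a\setminus\{0\}$, $w\geq0$, and large $t$. Let $c\in[\delta,+\infty)$ be the infimum of $\max J_+\circ\gamma$ over the paths $\gamma$ in $D_a$ from $0$ to $\mathcal N$.

The path component $\cO$ of $0$ in $D_a\cap\{J_+<c\}$ does not meet $\mathcal N$, so $J_+$ is bounded from below on it. By Lemma \ref{l:comp}, $\cO\subset\{\|u\|<R\}$ for some $R$.

We claim that there are $u_n\in D_a$ with $\|u_n\|\le R+3$, $J_+(u_n)\to c$ and
\begin{equation}\label{PS}
\inf\{J_+'(u_n)(w-u_n):\ w\in D_a,\ \|w-u_n\|<1\}\to0 .
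\end{equation}
Suppose not. Then there is $\eps\in(0,c/2)$ such that, for each $u$ in
\[
\Sigma=\{u\in D_a:\ \|u\|<R+3,\ |J_+(u)-c|<2\eps\},
\]
some $w\in D_a$ satisfies $\|w-u\|<1$ and $J_+'(u)(w-u)<-\eps$. These conditions are open in $u$ and convex in $w$. So a partition of unity gives a locally Lipschitz choice $w(u)$ on $\Sigma$.

Let $\chi:D_a\to[0,1]$ be locally Lipschitz, supported in $\Sigma$, and equal to $1$ where $\|u\|\le R+2$ and $|J_+(u)-c|\le\eps$. The flow of $\dot u=\chi(u)(w(u)-u)$ preserves the convex set $D_a$ and has speed at most $1$. It does not increase $J_+$, and it fixes the points where $J_+\le0$.

Take a path from $0$ to $\mathcal N$ on which $J_+<c+\eps$. Stop it at the first point of norm $R+1$, if there is one. The flow at time $1$ carries it to a path in $\{J_+<c\}$ which starts at $0$, and which therefore lies in $\cO$. But its endpoint belongs to $\mathcal N$ or has norm at least $R$. This contradiction proves the claim.

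We may assume that $u_n\rightharpoonup u\in D_a$. By \eqref{PS} and convexity, $\liminf J_+'(u_n)(w-u_n)\ge0$ for each $w\in D_a$. Taking $w=u$ and using \eqref{weak}, we get $K(u_n)\to K(u)$. Hence $J_+(u)=c$, and $J_+'(u)(w-u)\ge0$ for all $w\in D_a$. So $-\Delta u+\lambda u=g(u^+)$, with $\lambda\ge0$ and $\lambda(a-M(u))=0$. As before, $u>0$. Condition (Z$_{0,a}$) excludes $\lambda=0$, and so $M(u)=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BL}]
There is $\mu\in(0,(m_0/a)^{2/N})$ such that $G(s^+)\le\frac\mu p|s|^p+C\Theta(s)$, where $\Theta(s)=|s|^{2^*}$ if $N\ge3$ and $\Theta(s)=s^6e^{s^2}$ if $N=2$. On $D_a$ we have $\int\Theta(u)=o(K(u))$ as $K(u)\to0$. For $N\geq3$ this is the Sobolev inequality. For $N=2$ and $K(u)\le1$, the Gagliardo--Nirenberg and Trudinger--Moser inequalities give
\[
\int\Theta(u)\le\|u\|_6^6+\|u\|_{12}^6\Big(\int(e^{2u^2}-1)\Big)^{1/2}\le CK(u)^2 .
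\]
By Proposition \ref{p:BW}(ii), $J_+\ge\frac12\big(1-\mu(a/m_0)^{2/N}\big)K-o(K)$ on $D_a$. So Proposition \ref{p:MP} applies with a small $\rho$. The last assertion of the theorem follows from Lemma \ref{l:Liou}.
\end{proof}

\section{Application to existence, multiplicity and gaps in the set of masses}\label{s:appl}

We first construct the spheres needed in Proposition \ref{p:nodal}. The third construction is modeled on \cite[Part II]{BL}.

\begin{lemma}\label{l:sphere}
Assume (H1)--(H2). There is a $k$-sphere $\sigma$ with $J\circ\sigma<0$ in each of the following cases:
\begin{itemize}
\item[(i)] $a>a_0$, and then one can take $K\circ\sigma<1$;
\item[(ii)] $a>a_\infty$, and then one can take $K\circ\sigma>1$;
\item[(iii)] $\sup G>0$ and $a>a^*$, for a suitable $a^*$ depending on $N$, $g$ and $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\mu>0$ with $\mu^{-N/2}m_k<a$, and with $\mu<\ell_0$ in case (i) and $\mu<\ell_\infty$ in case (ii). Let $w_0,\dots,w_k$ be the nodal parts of a minimizer in Proposition \ref{p:BW}(i) with $\lambda=1$. Then $\sum_i\max_tI(tw_i)<a/2$. This persists when we replace $w_k$ by the compactly supported function $(|w_k|-\eps)^+$, with $\eps$ small.

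Let $\sigma_0(x)$ be the positive multiple of $\sum_ix_iw_i$ of mass $a$. This is a $k$-sphere, and for some $\eta>0$ its values $w$ satisfy
\[
\tfrac12K(w)-\tfrac\mu p\|w\|_p^p=I(w)-\tfrac a2\le-\eta .
\]
Put $\sigma(x)=t^{N/2}\sigma_0(x)(t\,\cdot)$, so that $K\circ\sigma=t^2K\circ\sigma_0$. In case (i), $G(s)\ge\frac\mu p|s|^p$ near $0$, so $J\circ\sigma\le-\eta t^2$ for small $t$. In case (ii), $G(s)\ge\frac\mu p|s|^p-Cs^2$, so $J\circ\sigma\le-\eta t^2+Ca<0$ for large $t$.

In case (iii), take $s_0>0$ with $G(s_0)>0$, and set
\[
\sigma(x)(r)=s_0\sum_{i=0}^k\mathrm{sign}(x_i)\min\big\{1,\big(L|x_i|-|r-(2i+2)L|\big)^+\big\}.
\]
The terms are nonzero on disjoint annuli. Each has energy at most $CL^{N-1}$, and a term with $|x_i|=1$ has energy at most $CL^{N-1}-L^N/C$. Fix $L$ large and take $a^*=\max M\circ\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $g_n$, $\xi_n$, $e_n$ be as in Section \ref{s:asym}, let $a_*$ be as in \eqref{small}, and let $a^*$ be as in Lemma \ref{l:sphere}. For any $k$-sphere, $J_{g_n}\circ\tilde\sigma\to J\circ\tilde\sigma$ uniformly. If $a<a_*$, then \eqref{small} gives
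\begin{equation}\label{quarter}
J_{g_n}\ge\tfrac14\quad\hbox{and}\quad J_+\ge\tfrac14\qquad\hbox{on }D_a\cap\{K=1\}.
\end{equation}
For admissible pairs of $g_n$, the Nehari identity gives
\begin{equation}\label{en}
|e_n|\le a\,g^*(\xi_n).
\end{equation}

\emph{The solutions of negative energy in (i), (iii) and (iv).} Take $\sigma$ from Lemma \ref{l:sphere}(i) in cases (i) and (iii), and from Lemma \ref{l:sphere}(iii) in case (iv). For large $n$, Proposition \ref{p:nodal}(i) gives admissible pairs $(\lambda_n,u_n)$ for $g_n$ with $e_n\le-\eta<0$. By \eqref{en}, $\liminf\xi_n>0$.

In cases (i) and (iv) we have $a<a_\infty$, so $(\xi_n)$ is bounded by Lemma \ref{l:crit}. In case (iii), \eqref{quarter} allows us to take $K(u_n)\le1$, and Lemma \ref{l:sup} bounds $(\xi_n)$. Lemma \ref{l:closed} now gives an admissible pair for $g$ with $J(u)\le-\eta$. It has $\lambda>0$, so it is a $k$-nodal solution of \eqref{P}.

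\emph{The solutions of non-negative energy in (ii), (iii) and (iv).} Suppose first that $k=0$, $N\ge2$ and $\ell_\infty=+\infty$. Then case (ii) follows from Theorem \ref{t:BL}, and case (iii) from \eqref{quarter} and Proposition \ref{p:MP}.

In all other situations, take $\sigma$ from Lemma \ref{l:sphere}(ii) in cases (ii) and (iii), and from Lemma \ref{l:sphere}(iii) in case (iv). In case (iii), condition \eqref{barrier} holds for $g_n$ with $(\rho,\delta)=(1,\frac14)$.

In cases (ii) and (iv) we have $\ell_0<+\infty$, so \eqref{gn} gives $|G_n(s)|\le C_n|s|^{p+1/n}$. For large $n$, the Gagliardo--Nirenberg inequality then yields $\rho_n>0$ such that $J_{g_n}\ge K/4$ on $D_a\cap\{K\le\rho_n\}$. Thus \eqref{barrier} holds with $(\rho_n,\rho_n/4)$, and $K\circ\sigma>\rho_n$ because $J_{g_n}\circ\sigma<0$.

Proposition \ref{p:nodal}(ii) gives admissible pairs for $g_n$ with $0<e_n\le C$, and with $e_n\ge\frac14$ in case (iii). We have $\liminf\xi_n>0$, by Lemma \ref{l:zero} in cases (ii) and (iv), and by \eqref{en} in case (iii).

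If $\ell_\infty=+\infty$, then $(\xi_n)$ is bounded by Lemma \ref{l:super}. If $\ell_\infty<+\infty$, it is bounded by Lemma \ref{l:crit}, because $\ell_\infty^{N/2}a\notin\cM_k$. Indeed, this number is $0$ in case (iv). In case (ii) it exceeds $m_k$, and either $\cM_k=\{m_k\}$ by \cite{Kw,Ta} or the exclusion is part of the hypothesis.

Lemma \ref{l:closed} gives an admissible pair for $g$ with $J(u)\ge0$, and with $J(u)\ge\frac14$ in case (iii). By (Z$_{k,a}$) it has $\lambda>0$, so it is a $k$-nodal solution of \eqref{P}.

\emph{Proof of (v).} Here $|g(s)s|+|G(s)|\le C|s|^p$. For a solution of \eqref{P}, identity \eqref{NP2} and Proposition \ref{p:BW}(ii) give $K(u)\le C\|u\|_p^p\le Ca^{2/N}K(u)$. This bounds $a$ from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
All constants are independent of the small parameter $\eps$. We write $g_0$ and $G_0$ for the functions with $\eps=0$. We have
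\[
\frac{sg_\eps'(s)}{g_\eps(s)}=\frac{\eps(\alpha-1)s^{\alpha-1}+5s^5}{\eps s^{\alpha-1}+s^5}-\frac{(6-\beta)s^{6-\beta}}{1+s^{6-\beta}} .
\]
On a fixed small interval $(0,s_1]$ this is at least $\alpha-1-\frac2N$. On $[s_1,+\infty)$ the first fraction tends to $5$ uniformly as $\eps\to0$, so the expression is at least $\beta-1-\frac2N$. Hence $\hat g_\eps$ is increasing, and $sg_\eps(s)\ge\theta G_\eps(s)$ with $\theta=2+\frac2N$.

Let $(\lambda,u)$ be a positive radial solution with $M:=M(u)\le1/\eps$, and put $\xi=u(0)=\|u\|_\infty$. We must show that $M\le A$. First, $\lambda\ge0$, since otherwise $u$ would oscillate by Sturm's theorem. Next,
\begin{equation}\label{GS}
\xi^{\beta-2}\le C(1+\lambda).
\end{equation}
Otherwise, along a sequence of solutions, the functions $\xi^{-1}u(\xi^{-(\beta-2)/2}x)$ would converge locally to a positive solution of $-\Delta w=w^{\beta-1}$ in $\RN$. There is no such solution for $2<\beta<2^*$, by \cite{GS}.

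Since $2^*\le\frac{10}3$, there is $s_0>0$ such that $2^*G_0(s)-sg_0(s)\le-s^6/3$ on $[0,s_0]$. Put $\lambda_0=\hat g_0(s_0)/2$.

If $\lambda\ge\lambda_0$, we apply Lemma \ref{l:decay} to $u(x/\sqrt\lambda)$, with $f=g_\eps/\lambda$ and $L=\xi$. With \eqref{GS} and $\beta\ge p$, this gives
\[
M\le C\xi^2\lambda^{-N/2}\le C\lambda^{\frac2{\beta-2}-\frac N2}\le C .
\]

If $0\le\lambda\le\lambda_0$, then $\xi\le C$. On the ball $\{u>s_0\}$ we have $-\Delta u\ge\lambda_0u$, so its radius is bounded. By \eqref{NP},
\[
0\le\frac{2\lambda M}{N-2}=\int\big(2^*G_\eps(u)-ug_\eps(u)\big)\le C-\frac13\int u^6+C\eps\int u^\alpha .
\]
Since $\eps\int u^\alpha\le C\eps M\le C$, we obtain $\int u^6\le C$. Hence $K(u)\le\int g_\eps(u)u\le C$ and $\|u\|_{2^*}\le C$.

Put $q=\frac{2N}{N+4}$. As $N\ge5$, we have $q>1$ and $5q\ge2^*$. Also $g_\eps(u)\le u^5+C\eps u^{1+4/N}$. Since $0\le u\le(-\Delta)^{-1}g_\eps(u)$, the Hardy--Littlewood--Sobolev inequality gives
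\[
M^{1/2}\le C\|g_\eps(u)\|_q\le C\|u^5\|_q+C\eps M^{1/q}\le C .
\]

So $M\le A$ in both cases, and we may take $A\ge m_0$. Finally, $a_\infty\le m_0$, and $a_0\ge\eps^{-N/2}m_0>1/\eps$ for small $\eps$.
\end{proof}

\begin{remark}\label{r:large}
Assume (H1), and suppose that there are $0<s_0<s_1$ with $0<g(s_1)/s_1<2G(s_0)/s_0^2$. Then \eqref{P} has a positive solution for all large $a$, by the mechanism familiar from the cubic--quintic equation.

Indeed, put $\hat f(s)=\hat g(\min\{|s|,s_1\})$ and $w=s_0\min\{1,(L-r)^+\}$, with $L$ chosen so that $M(w)=a$. Then $J_f(w)=-(G(s_0)/s_0^2+o(1))a$ as $a\to+\infty$. Proposition \ref{p:nodal}(i), with $k=0$ and $\sigma(\pm1)=\pm w$, gives a positive solution for $f$ of mass $a$ with $J_f(u)\le J_f(w)$. By \eqref{NP}, $\lambda\ge-2J_f(w)/a>\hat g(s_1)$ for large $a$. At a maximum point of $u$ we have $\hat f(u)\ge\lambda$. So $u<s_1$, and $u$ solves \eqref{P}.

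This condition on $g$ is compatible with (G1)--(G2) for all $\alpha,\beta$, and (G3) is then automatic for $N=1,2$. Hence the non-existence assertions for large masses in cases (ii), (iii-1), (iv-1) and (v-1) of \cite[Theorem 1.2]{JZZ}, as stated in its arXiv version, need an additional hypothesis. The proof of Lemma 3.1(ii) there uses a homoclinic solution of $-v''+\lambda v=g(v)$, which does not exist when the first positive zero of $G(s)-\lambda s^2/2$ is degenerate. No result of \cite{JZZ} is used in our proofs.
\end{remark}

\end{document}
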